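\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}{\langle x\rangle}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Capa}{Cap}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{The lifetime of a droplet in weakly interacting diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Brownian particles in $\R^d$ at large inverse temperature $\beta$, attracting one another through a smooth, bounded potential of depth $D$, gather into a droplet which later evaporates. Adams, Engel and Gvalani showed that these two processes occur on separate time scales when the number $N$ of particles is fixed and the system is killed on leaving a small ball.

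We remove both restrictions. Uniformly in $2\le N\le\infty$, the droplet forms at a rate of order one and survives until time $e^{(1-1/N)\beta D-o(\beta)}$, and this exponent is optimal for $d\ge2$. For the McKean--Vlasov equation, we compute the lifetime up to a factor $1+o(1)$ in every dimension and derive the law of evaporation. On the line the exponent doubles to $2\beta D$. For this class of potentials, this answers the metastability question of Carrillo, Craig and Yao for the equation in which it was posed.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the particle system
\begin{equation}\label{eq:sde}
\mathrm{d}X^i_t=-\frac1N\sum_{j=1}^N\nabla W(X^i_t-X^j_t)\dd t+\sqrt{2\beta^{-1}}\dd B^i_t,\qquad i=1,\dots,N,
\end{equation}
driven by independent Brownian motions in $\R^d$. For independent initial positions with law $\mu_0$, its empirical measure $\mu^N_t$ converges as $N\to\infty$, on bounded time intervals \cite{Szn91}, to the solution of the McKean--Vlasov equation
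\begin{equation}\label{eq:mv}
\partial_t\mu_t=\beta^{-1}\Delta\mu_t+\nabla\cdot(\mu_t\nabla W*\mu_t).
\end{equation}
We regard \eqref{eq:mv} as the case $N=\infty$ of \eqref{eq:sde}.

\subsection*{The setting: a droplet without an equilibrium}
We take $W$ attractive and bounded, with $W(0)=0$ and limit $D$ at infinity. Then \eqref{eq:mv} has no stationary probability measure \cite{CDP19}, and its solutions eventually behave like the heat kernel \cite{CGYZ23}. Nevertheless, Carrillo, Craig and Yao \cite[Section 3.2.2]{CCY19} observed numerically that for large $\beta$ the solution quickly forms a localised bump which persists for a very long time, and they raised the question of explaining this metastability.

Adams, Engel and Gvalani \cite{AEG25} gave a partial answer at the level of the particles. They fix $N$ and kill \eqref{eq:sde} when the empirical variance reaches a small threshold. They prove that, as $\beta\to\infty$, the first eigenvalue of the killed process is exponentially small, that the second converges to the curvature $\kappa$ of $W$ at the origin, and that the quasi-stationary distribution has width $O(\beta^{-1/2})$. Their bound on the first eigenvalue has an exponent smaller than $D/2$. The limit is not uniform in $N$, and in this formulation it cannot be (Remark~\ref{rmk:killing}).

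For mass exchange between clusters, formal reduced models were derived in \cite{EK16,GGHPS25}; the latter associates the time scale $e^{\beta Dm}$ with a cluster of mass $m$ on the circle. Rigorous results on metastability for large $N$ \cite{Mon25,CC26,Ban26} concern the escape of the empirical measure from a stable stationary solution, after a time exponential in $N$. They do not apply here, since there is no stationary solution and \eqref{eq:mv} itself destroys the droplet.

\subsubsection*{Phenomenology of evaporation}
A droplet of mass $1-y/(\beta D)$ is in equilibrium with a vapour of density about $ue^{y}$, where
\begin{equation}\label{eq:u}
u\coloneqq\Big(\frac{e\kappa\beta}{2\pi}\Big)^{d/2}e^{-\beta D}.
\end{equation}
Losing a mass of order $\beta^{-1}$ therefore speeds up evaporation by a constant factor, and the process runs away. How soon this happens depends on how fast diffusion removes the vapour. On the line, the mass removed by time $t$ grows only like $u\sqrt t$, which doubles the exponent of the lifetime.

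\subsection*{Main result}
The following is an informal version of Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{thm}
Start \eqref{eq:sde} or \eqref{eq:mv} in a fixed ball, and let $\beta\to\infty$.
\begin{enumerate}[\normalfont(a)]
\item Uniformly in $2\le N\le\infty$, the empirical measure converges at rate $\kappa-o(1)$ to a droplet of variance $(1-\frac1N)\frac{d+o(1)}{\kappa\beta}$. The lifetime of the droplet is $e^{(1-1/N)\beta D+o(\beta)}$ if $d\ge2$. It is $e^{2\beta D+o(\beta)}$ if $d=1$ and $N\to\infty$ at any speed.
\item For \eqref{eq:mv} there is an explicit $T_\beta$, given in \eqref{eq:T}, such that the droplet holds all but $O(\beta^{-1})$ of the mass until time $(1-\eps)T_\beta$, and has disappeared for good at time $(1+\eps)T_\beta$.
\end{enumerate}
\end{thm}

Several ideas in the proofs are borrowed. Contraction of the centred system for convex potentials goes back to \cite{Mal03,CMV03}, and a modified dynamics is used to study a metastable one in \cite{Mon25}. Quasi-equilibrium inside a cluster underlies the formal arguments of \cite{EK16,GGHPS25}. Capacities are standard in metastability \cite{BH15}, as is the use of energy dissipation to control slow motion \cite{OR07}.

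\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains the assumptions, two preliminary estimates and the main results. Theorem~\ref{thm:A} is proved in Section~\ref{sec:A} and Theorem~\ref{thm:B} in Section~\ref{sec:B}.

\section{Notation, preliminaries and main results}\label{sec:prelim}
We write $B_r(z)$ for a ball, $B_r=B_r(0)$, $\jb=(1+|x|^2)^{1/2}$, and $f(A)=\int_Af$. The constants $c,C>0$ may depend on $d$, $W$ and parameters fixed before $\beta\to\infty$. They never depend on $\beta$, $N$ or the initial data, and the same uniformity holds for $o(1)$ terms. Throughout, $\beta$ is large.

\subsection{Assumptions on the potential and the data}
\begin{ass}\label{ass}
We have $W(x)=w(|x|)$, where $w$ is smooth and even, $w'$ is a Schwartz function, $w(0)=0$, $\kappa\coloneqq w''(0)>0$, and $w'>0$ on $(0,\infty)$. For a fixed $R>0$, the positions $X^i_0$ lie in $B_R$ and are independent of the Brownian motions, and $\mu_0$ is a probability measure supported in $B_R$.
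\end{ass}
These are the potentials of \cite{AEG25}, without their condition $w''(0)>-\min w''$. We set
\[
D\coloneqq w(\infty),\qquad K\coloneqq D-W,\qquad\theta_N\coloneqq\Big(1-\frac1N\Big)D,\qquad
\gamma\coloneqq\begin{cases}2,&d=1,\\1,&d\ge2.\end{cases}
\]
The kernel $K$ is a positive, radially decreasing Schwartz function, and we also write $K(r)=D-w(r)$. For every $L$,
\begin{equation}\label{eq:attract}
\kappa_L\coloneqq\inf_{0<r\le2L}w'(r)/r>0.
\end{equation}

\subsection{Projected dynamics}
The drift in \eqref{eq:sde} is $-\nabla H$, where $H(x)=\frac1{2N}\sum_{i,j}W(x_i-x_j)$. Let $Y_t$ be the orthogonal projection of $X_t$ onto $\Gamma_N^\perp=\{\sum_ix_i=0\}$. It is a gradient diffusion on $\Gamma_N^\perp$ with invariant measure $e^{-\beta H}\dd x$. We have $|\nabla H|\le C\sqrt N$ and $|\Delta H|\le CN$. Also $x\cdot\nabla H\ge0$, with equality only if all the $x_i$ coincide.

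By the formulas of Girsanov and It\^o, the transition density of $X$ or $Y$ from $x$ to $x'$ in time $t$ is at most the free one times $\exp(C\beta\sqrt N|x-x'|+CNt)$. Taking $t=\beta^{-1}$ and using the Markov property,
\begin{equation}\label{eq:density}
\text{the densities of $X_t$ and $Y_t$ are at most $(C\beta)^{dN}$ for }t\ge\beta^{-1}.
\end{equation}

\subsection{The empirical measure and the droplet state}
Let $n_t(r)$ be the probability that two distinct, uniformly chosen particles are within distance $r$ at time $t$. For $N=\infty$ this is $\mu_t\otimes\mu_t(|x-x'|\le r)$. We compare probability measures modulo translations through
\[
\mathsf d(\mu,\nu)\coloneqq\inf_{z\in\R^d}\ \inf_{\pi\text{ coupling of }\mu,\nu}\int\min(1,|x-x'-z|)\dd\pi .
\]
Given $\eta\in(0,\kappa)$, cut off $W-\frac\kappa2|x|^2=O(|x|^4)$ near the origin. This gives a smooth radial $\tilde W$ which equals $W$ on some ball $B_{r_\eta}$ and satisfies $\kappa-\eta\le D^2\tilde W\le\kappa+\eta$ on $\R^d$. Let $\tilde H$ be its Hamiltonian.

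The \emph{droplet state} $\bar\mu^N$ is the empirical measure of a sample from the probability measure proportional to $e^{-\beta\tilde H}$ on $\Gamma_N^\perp$. As $N\to\infty$ it converges to the unique centred stationary solution $\bar\mu^\infty$ of \eqref{eq:mv} with potential $\tilde W$ \cite{Mal03,CMV03}.

\subsection{A local estimate}
\begin{lemma}\label{lem:local}
Let $f\in H^1(\R^d)$. If $d=1$, then $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$. If $d\ge2$, $\ell\ge1$ and $\Lambda\ge2$, then
\[
\int_{B_\ell(z)}f^2\le C\ell^2\big(\log\Lambda\,\|\nabla f\|_2^2+\Lambda^{-2}\|f\|_2^2\big).
\]
\end{lemma}
\begin{proof}
The case $d=1$ is elementary, and $d\ge3$ follows from Hardy's inequality. For $d=2$, split $f$ at the frequencies $\Lambda^{-1}$ and $1$. By Cauchy--Schwarz, the low and middle parts are bounded pointwise by $C\Lambda^{-1}\|f\|_2$ and $C\sqrt{\log\Lambda}\,\|\nabla f\|_2$. The high part has $L^2$ norm at most $C\|\nabla f\|_2$.
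\end{proof}

\subsection{Statement of the main results}
\begin{thm}[Separation of time scales, uniformly in $N$]\label{thm:A}
Let Assumption~\ref{ass} hold, and fix $0<\eta<\min(\kappa,D/2)$ and $r,\eps>0$. There are $t_0,\beta_0,N_0,c,C$ such that the following holds for all $\beta\ge\beta_0$ and $2\le N\le\infty$.
\begin{enumerate}[\normalfont(i)]
\item For each $t\le e^{\beta(\theta_N-\eta)}$ there is a coupling under which
\[
\E\,\mathsf d(\mu^N_t,\bar\mu^N)\le Ce^{-(\kappa-\eta)t}+e^{-c\beta}.
\]
If moreover $t\ge t_0$, then $n_t(r)\ge1-e^{-c\beta}$.
\item $\displaystyle\frac{d(1-1/N)}{(\kappa+\eta)\beta}\le\E\int|x|^2\dd\bar\mu^N\le\frac{d(1-1/N)}{(\kappa-\eta)\beta}$.
\item For $T\ge e^{\beta(\gamma\theta_N+\eta)}$ and $\ell\ge1$, we have $\frac1T\int_0^Tn_t(\ell)\dd t\le\ell^2e^{-c\beta}$.
\item If $d=1$ and $N\ge N_0$, then $n_t(r)\ge1-\eps$ for $t_0\le t\le e^{\beta(2D-\eta)}$.
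\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:killing}
Let $\lambda_1$ be the first eigenvalue of $Y$ killed on leaving $\{|x|<\sqrt Nr\}$, as in \cite{AEG25}. Then
\[
\lambda_1\ge\frac{d^2(N-1)^2}{4\beta Nr^2}\,e^{-2\beta\theta_N},
\]
which diverges as $N\to\infty$ for fixed $\beta$. To see this, regard the normalised ground state $f$ as a translation-invariant function. Let $c_i$ be the mean, and $H^{(i)}$ the energy, of the particles other than $i$, so that $0\le H-H^{(i)}\le\theta_N$. Integration by parts in $x_i$ gives, with norms in $L^2(e^{-\beta H})$,
\[
1\le\int f^2e^{-\beta H^{(i)}}\le\tfrac2de^{\beta\theta_N}\|\nabla_if\|\,\|(x_i-c_i)f\|.
\]
Now sum over $i$, using $\sum_i\|\nabla_if\|^2=\beta\lambda_1$ and $\sum_i|x_i-c_i|^2\le N^3r^2/(N-1)^2$.
\end{rmk}

For the next result, consider the Abel equation $y(\tau)=\int_0^\tau e^{y(\tau')}(\pi(\tau-\tau'))^{-1/2}\dd\tau'$; see \cite{RLO93} for equations of this type. Picard iteration gives a unique maximal solution, which is increasing. It blows up at a universal time $\tau_*\le\pi$, since on $[0,\pi]$ it satisfies $y\ge\pi^{-1}\int_0^\tau e^y$. For $d\ge3$ let
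\[
\Capa_\beta\coloneqq|\mathbb S^{d-1}|\Big(\int_1^\infty e^{-\beta K(r)}r^{1-d}\dd r\Big)^{-1},
\]
so that $c\le\Capa_\beta\le C\beta^{d-2}$. With $u$ as in \eqref{eq:u}, define
\begin{equation}\label{eq:T}
T_\beta\coloneqq\begin{cases}
\dfrac{\tau_*}{4\beta D^2u^2}=\dfrac{\pi\tau_*}{2e\kappa D^2}\,\dfrac{e^{2\beta D}}{\beta^2},&d=1,\\[3mm]
\dfrac{\beta}{4\pi u}=\dfrac{e^{\beta D}}{2e\kappa},&d=2,\\[3mm]
\dfrac1{Du\Capa_\beta}=\Big(\dfrac{2\pi}{e\kappa\beta}\Big)^{d/2}\dfrac{e^{\beta D}}{D\Capa_\beta},&d\ge3.
\end{cases}
\end{equation}
Let $k(\tau)=(\tau_*/\pi\tau)^{1/2}$ if $d=1$, and $k=1$ if $d\ge2$. The solution of
\[
\bar y(\tau)=\int_0^\tau k(\tau-\tau')e^{\bar y(\tau')}\dd\tau'
\]
blows up at $\tau=1$. For $d\ge2$ it is $\bar y(\tau)=-\log(1-\tau)$.

\begin{thm}[The lifetime in the mean-field limit]\label{thm:B}
Let Assumption~\ref{ass} hold, let $\mu_t$ solve \eqref{eq:mv}, and fix $\eps\in(0,1)$.
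\begin{enumerate}[\normalfont(i)]
\item As $\beta\to\infty$, uniformly for $3\beta\le t\le(1-\eps)T_\beta$,
\[
\sup_z\mu_t(B_1(z))=1-\frac{\bar y(t/T_\beta)+o(1)}{\beta D}.
\]
For suitable centres $z_t$, the image of $\mu_t$ under $x\mapsto\sqrt\beta(x-z_t)$ converges weakly to $\mathcal N(0,\kappa^{-1}\mathrm{Id})$, uniformly in the same range.
\item For large $\beta$ and all $t\ge(1+\eps)T_\beta$, we have $\|\mu_t\|_{L^2}^2\le C(\beta/t)^{d/2}$.
\end{enumerate}
\end{thm}

\begin{rmk}
For finite $N$ our results are less precise than for $N=\infty$. We obtain no prefactor, and Theorem~\ref{thm:A}(iii) is an average in time. For $d=1$ and bounded $N$ we only show that the exponent lies in $[\theta_N,2\theta_N]$.
\end{rmk}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}
We take $N<\infty$. Since the constants do not depend on $N$, the case $N=\infty$ of (i), (iii) and (iv) follows by letting $N\to\infty$ at fixed $\beta$ and $t$, with independent initial positions.

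\subsection{Persistence}
\begin{prop}\label{prop:persist}
Given $\eta,r$, there is $t_0$ such that $n_t(r)\ge1-e^{-c\beta}$ for $t_0\le t\le e^{\beta(\theta_N-\eta)}$.
\end{prop}
\begin{proof}
Put $a=1-\eta/(4D)$. We use twice that if a process $G\ge0$ has drift at most $b-G$ before a stopping time $\tau$, then
\begin{equation}\label{eq:lyap}
\E[G_t;t<\tau]\le\E G_0+b,\qquad\E G_{t\wedge\tau}\le\E G_0+bt.
\end{equation}

\emph{Step 1: the initial phase.} Let $x^i(t)$ solve \eqref{eq:sde} without noise, from the same data. Project the velocities of a farthest pair onto the line joining them. By \eqref{eq:attract}, the diameter of $\{x^i(t)\}$ is at most $2Re^{-\kappa_Rt}$. Gr\"onwall's lemma gives $|X^i_{t_0}-x^i(t_0)|\le C\beta^{-1/2}(B_i^*+\frac1N\sum_jB_j^*)$, where $B_i^*=\sup_{[0,t_0]}|B^i|$. The bracket has Gaussian tails uniformly in $N$, by Jensen's inequality. Hence for each $r'>0$ and each sufficiently large $t_0$,
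\begin{equation}\label{eq:initial}
\bP\big(|X^i_{t_0}-x^1(t_0)|>r'\big)\le e^{-c\beta}\quad\text{for all }i.
\end{equation}
In the next two steps we restart the clock at $t_0$.

\emph{Step 2: $N$ large.} Choose $L>r$ with $w(L)\ge D-\eta/4$, and $r_*>0$ with $w(r_*)\le\min(\eta/4,w(r/2)/3)$. We shall choose a small $\varsigma$, and then much smaller $\alpha$ and $r'$.

Let $z_0=x^1(t_0)$ and $A_0=\{i:|X^i_0-z_0|\le r'\}$. Define a continuous centre by $\mathrm dz_t=|A_t|^{-1}\sum_{i\in A_t}\mathrm dX^i_t$, and put $Z^i=X^i-z$. The index $i$ is deleted from $A_t$ for ever when $|Z^i|$ reaches $L$. Let $V_t=\frac1N\sum_{i\in A_t}|Z^i_t|^2$, and let $\tau$ be the first time at which $|A_t|\le(1-\alpha)N$ or $V_t\ge\varsigma^2$.

Before $\tau$, the forces within $A_t$ cancel in pairs, so the drift of $z$ is $O(\alpha)$. Thus for $i\in A_t$ the drift of $Z^i$ is $-\nabla W(Z^i)+O(\varsigma+\alpha)$, and its noise has covariance at most $2/\beta$. The drift of $G=e^{a\beta W(Z^i)}$ is therefore at most
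\[
a\beta G\big(-(1-a)|\nabla W(Z^i)|^2+C(\varsigma+\alpha+\beta^{-1})\big)\le C\beta e^{\beta w(r_*)}-G .
\]
The inequality holds for small $\varsigma,\alpha$, because $|\nabla W|$ is bounded below on $r_*\le|x|\le L$. Take $r'\le r_*$ and $t\le e^{\beta(D-\eta)}$, and note that $aw(L)\ge D-\eta/2$. By \eqref{eq:initial} and \eqref{eq:lyap}, both
\[
\bP(i\notin A_{t\wedge\tau})\quad\text{and}\quad\bP(i\in A_t,\ t<\tau,\ |Z^i_t|>r/2)
\]
are at most $e^{-c\beta}$. By Markov's inequality, so is $\bP(|A_{t\wedge\tau}|\le(1-\alpha)N)$.

It remains to control $V$, which can only jump downwards. The mean $\bar Z$ of the $Z^i$, $i\in A_t$, changes only at deletions, so $|\bar Z|\le2(r'+\alpha L)$ before $\tau$. Symmetrising the forces within $A_t$ and using \eqref{eq:attract}, the drift of $V$ is at most
\[
-\kappa_L(V-|\bar Z|^2)+C\alpha L+2d/\beta .
\]
For small $\alpha,r'$ this is at most $-\kappa_L\varsigma^2/4$ when $V\ge\varsigma^2/2$. The quadratic variation of $V$ has rate at most $8V/(\beta N)$. So with $\nu=\kappa_L\beta N/16$, the drift of $e^{\nu V}$ is at most $C\nu e^{\nu\varsigma^2/2}$ before $\tau$. The probability that $V$ reaches $\varsigma^2$ by time $t\wedge\tau$ is then at most $(1+C\nu t)e^{-\nu\varsigma^2/2}$. This is less than $e^{-\beta}$ once $N\ge N_1$, for a constant $N_1$.

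\emph{Step 3: $N<N_1$.} If the diameter of a configuration exceeds $NL$, it splits into two groups at distance at least $L$, and so $H\ge(1-\frac1N)w(L)$. Hence $\{H\le\theta_N-\eta/4\}$ is compact in $\Gamma_N^\perp$. On this set $\nabla H$ vanishes only at $0$. Choose $h_0\le\eta/4$ so small that $H\le3h_0$ forces the diameter to be at most $r$. Until $Y$ leaves the compact set, the drift of $G=e^{a\beta H(Y)}$ is
\[
a\beta G\big(-(1-a)|\nabla H|^2+\beta^{-1}\Delta H\big)\le C\beta e^{\beta h_0}-G .
\]
By \eqref{eq:initial}, $H\le h_0$ initially, outside an event of probability $e^{-c\beta}$. For $t\le e^{\beta(\theta_N-\eta)}$, \eqref{eq:lyap} shows that an exit before $t$, or else $H(Y_t)>3h_0$, has probability at most $e^{-c\beta}$.
\end{proof}

\subsection{Relaxation and size: proof of (i) and (ii)}
Apply Proposition~\ref{prop:persist} with radius $r_\eta$. As $\mathsf d\le1$, we may assume $t\ge t_0$. Let $s=\max(t_0,t-\beta)$. Choose $i_0$ to maximise the size of $A=\{i:|X^i_s-X^{i_0}_s|\le r_\eta\}$, so that $\E(1-|A|/N)\le e^{-c\beta}$. On $[s,t]$ put $Z^i=X^i$ for $i\in A$, and $Z^i=X^i-X^i_s+X^{i_0}_s$ otherwise. Then $Z$ solves \eqref{eq:sde} with potential $\tilde W$ and the additional drift
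\[
e^i=\frac1N\sum_j\big(\nabla\tilde W(Z^i-Z^j)-\nabla W(X^i-X^j)\big).
\]
A summand vanishes if $i,j\in A$ and $|X^i-X^j|\le r_\eta$. It is always at most $C(1+|Z^i-Z^j|)$, whose $L^4$ norm is $O(\beta)$. Writing $|e|_N^2=\frac1N\sum_i|e^i|^2$, we get $\E|e|_N\le e^{-c\beta}$.

Let $\tilde X$ solve the system with potential $\tilde W$ and the same noise, started at time $s$ from its Gibbs measure on $\Gamma_N^\perp$. Let $U$ be the projection of $Z-\tilde X$ onto $\Gamma_N^\perp$. Convexity gives $\frac{\mathrm d}{\mathrm dt}|U|_N\le-(\kappa-\eta)|U|_N+|e|_N$, and $\E|U_s|_N\le C$. The empirical measure of $\tilde X_t$ is a translate of a copy of $\bar\mu^N$, and its distance from $\mu^N_t$ is at most $|U_t|_N+1-|A|/N$. This proves (i).

Under the Gibbs measure, integration by parts gives $\E[x\cdot\nabla\tilde H]=d(N-1)/\beta$. On $\Gamma_N^\perp$, the quantity $x\cdot\nabla\tilde H$ lies between $(\kappa-\eta)|x|^2$ and $(\kappa+\eta)|x|^2$. This proves (ii). For $N=\infty$, test the stationary equation with $|x|^2$.

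\subsection{Dissolution: proof of (iii)}
Let $p_t$ be the density of $X_t$ and $F=\int p\log p+\beta\int Hp$. Put $\Phi_i=\frac\beta N\sum_{j\ne i}K(x_i-x_j)\in[0,\beta\theta_N]$ and $f_i=(pe^{-\Phi_i})^{1/2}$. Then
\[
F'=-\beta^{-1}\sum_iI_i,\qquad I_i=4\int e^{\Phi_i}|\nabla_if_i|^2\ge4\int|\nabla_if_i|^2 .
\]
By \eqref{eq:density}, $F(1)\le C\beta N$. Since $x\cdot\nabla H\ge0$, we have $\E|X_T|^2\le N(R^2+2dT/\beta)$. As Gaussians maximise entropy, $F(T)\ge-CN\log T$. Hence
\[
\int_1^T\frac1N\sum_iI_i\dd t\le C\beta(\beta+\log T).
\]
Apply Lemma~\ref{lem:local} to $f_i$ in the variable $x_i$, with centre $x_j$ and $\Lambda=T$, and integrate over the other variables. This gives
\[
\bP(|X^i_t-X^j_t|\le\ell)\le C\ell^2e^{\beta\theta_N}(I_i\log T+T^{-2})^{1/\gamma}.
\]
Averaging over $i\neq j$ and $t$ with Jensen's inequality proves (iii).

\subsection{The line: proof of (iv)}
Let $T=e^{\beta(2D-\eta)}$, $\Lambda=e^{\beta(D-\eta/3)}$ and $\alpha=\eta/(15D)$, and let $h_0>0$ be small. It suffices to show that $H(Y_t)\le2h_0N$ on $[t_0,T]$ with probability $1-o(1)$. The process $|Y_t|^2+2(N-1)(T-t)/\beta$ is a nonnegative supermartingale. So $|Y_t|^2\le N\Lambda^2$ on $[0,T]$ with probability $1-e^{-c\beta}$. Consider
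\[
\Sigma=\{x\in\Gamma_N^\perp:\ h_0\le H/N\le(1+\alpha)h_0,\ |x|^2\le N\Lambda^2\}.
\]
For $x\in\Sigma$, some $i$ satisfies $\frac1N\sum_jW(x_i-x_j)\le4h_0$. All but a fraction $4h_0/w(L)$ of the particles then lie within $L$ of $x_i$. If $q$ particles lie farther than $2L$ from $x_i$, then $H\ge q(w(L)-4h_0)$. For $L$ large and $h_0$ small, this gives $q\le(1+3\alpha)h_0N/D$.

The $q$ large differences $x_j-x_i$ form a vector in a ball of radius $C\sqrt N\Lambda$ in $\R^q$, and this ball has volume at most $C^N\Lambda^q$. Summing over $i$ and the set of distant particles,
\[
\int_\Sigma e^{-\beta H}\le C^N\exp\big(-\beta h_0N[1-(1+3\alpha)(1-5\alpha)]\big)\le C^Ne^{-2\alpha\beta h_0N}.
\]
By \eqref{eq:initial}, for large $t_0$ the event $E=\{H(Y_{t_0})\le\alpha h_0N\}$ has probability $1-e^{-c\beta}$. By \eqref{eq:density}, the law of $Y_{t_0}$ restricted to $E$ has density at most $(C\beta)^Ne^{\alpha\beta h_0N}e^{-\beta H}$. Invariance propagates this bound, so $\bP(E,Y_t\in\Sigma)\le(C\beta)^Ne^{-\alpha\beta h_0N}$ for all $t\ge t_0$.

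The process $H(Y_t)/N$ has bounded drift and quadratic variation of rate $O(1/(\beta N))$. On a time step of small fixed length, it oscillates by more than $\alpha h_0$ with probability at most $Ce^{-c\beta N}$. Barring such an oscillation or a violation of $|Y_t|^2\le N\Lambda^2$, it cannot reach $(1+\alpha)h_0$ unless $Y$ is in $\Sigma$ at a grid time. For $N\ge N_0$, a union bound over the $O(T)$ steps completes the proof. \qed

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}
Let $\rho_s$ be the density of $\mu_{\beta s}$ and $S=T_\beta/\beta$, so that $\log S=\gamma\beta D+O(\log\beta)$. Put
\[
y(s)=\beta D\big(1-\sup_z\rho_s(B_1(z))\big).
\]
We write $\delta$ for $Ce^{-c\beta}$, with constants changing from line to line; thus $\delta$ absorbs factors $e^{o(\beta)}$. We first show that the vapour stays dilute, and then compute the flux out of the droplet. The last step is to rule out recondensation.

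\subsection{Dissipation}
The equation reads $\partial_s\rho+\nabla\cdot J=0$, where
\[
\Phi=\beta K*\rho,\qquad h=\rho e^{-\Phi},\qquad J=-\nabla\rho+\rho\nabla\Phi=-e^{\Phi}\nabla h .
\]
The free energy $\int\rho\log\rho-\frac12\int\Phi\rho$ decreases at the rate
\[
I=\int|J|^2/\rho=4\int e^\Phi|\nabla\sqrt h|^2 .
\]
Since the drift is $O(\beta)$, Duhamel's formula gives $\|\rho_s\|_\infty\le C\beta^d$ for $s\ge1$. Since $W$ is attractive, $\int|x|^2\rho_s\le R^2+2ds$. These bound the free energy above at time $1$ and below at time $2S$, so
\begin{equation}\label{eq:budget}
\int_1^{2S}I\dd s\le C\beta .
\end{equation}
We have $\int|J|\le\sqrt I$, and $\int J=0$ because $K$ is even. As $0\le\Phi\le\beta D$ and $\int h\le1$, Lemma~\ref{lem:local} gives, for $\ell\ge1$,
\begin{equation}\label{eq:hloc}
\|h\|_\infty\le\sqrt I\quad(d=1),\qquad h(B_\ell(z))\le C\ell^2(\beta I+e^{-20\beta D})\quad(d\ge2).
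\end{equation}
We shall also use Nash's inequality $\|f\|_2^2\le C\|f\|_1^{4/(d+2)}\|\nabla f\|_2^{2d/(d+2)}$ \cite{Nash58}. We call $\rho$ \emph{dissolved} if $\beta\|K\|_2\|\rho\|_2\le\frac12$.

\begin{lemma}\label{lem:dissolve}
If $\rho_{s_0}$ is dissolved, then $\rho_s$ is dissolved and $\|\rho_s\|_2^2\le C(s-s_0)^{-d/2}$ for all $s>s_0$. If $s\ge1$ and $\rho_s$ is not dissolved, then
\begin{equation}\label{eq:crude}
I\ge\min\big(e^{-\beta D/2},\ c\beta^{-2}e^{-\gamma\|\Phi\|_\infty}\big).
\end{equation}
\end{lemma}
\begin{proof}
Since $\|\nabla\Phi\|_\infty\le\beta\|K\|_2\|\nabla\rho\|_2$, we have
\[
\tfrac{\mathrm d}{\mathrm ds}\|\rho\|_2^2\le-2(1-\beta\|K\|_2\|\rho\|_2)\|\nabla\rho\|_2^2 .
\]
Nash's inequality gives the first claim. For the second, suppose $I\le e^{-\beta D/2}$. Then $\|\nabla h\|_2^2\le\|\rho\|_\infty I\le\delta$, so $\|h\|_2\le\delta$. As $\rho$ is not dissolved, $\|\Phi\|_\infty>1$. Hence some unit ball $B$ has $c/\beta\le\rho(B)\le e^{\|\Phi\|_\infty}h(B)$, and \eqref{eq:hloc} gives \eqref{eq:crude}.
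\end{proof}

\subsection{Stability of the droplet}
Fix $r_0\in(0,1)$ with $K(2r_0)\ge\frac9{10}D$. By Theorem~\ref{thm:A}(i) at $t=\beta$, the density $\rho_1$ has mass at most $e^{-c_0\beta}$ outside some ball of radius $r_0/2$. Put $a=\frac13\min(c_0,D/2)$, and fix $r_1\ge4$ with $K(r_1-2)\le a/2$. Let $\chi$ be a smooth radial cut-off, equal to $1$ on $B_{r_1}$ and supported in $B_{r_1+1}$. We call a probability density $\rho$ a \emph{droplet} if
\[
\int x\chi\rho=0,\qquad m\coloneqq\int\chi\rho\ge\frac9{10},\qquad\|\rho\|_{L^2(|x|>r_1)}\le e^{-a\beta/4}.
\]
For a droplet we write $v=(1-\chi)\rho$ for the vapour and $M_j=\int|x|^j\chi\rho$. We split $\Phi=\Phi_c+\Phi_v$, where $\Phi_v=\beta K*v$ and $\Phi_c=\beta mK+\Phi_1$. By Taylor's formula and Cauchy--Schwarz, for every $j$,
\begin{equation}\label{eq:split}
|\Phi_1|+|\nabla\Phi_1|\le C_j\beta M_2\jb^{-j},\qquad\|\Phi_v\|_{C^1}\le\delta .
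\end{equation}
For a fixed smooth $f$, integration by parts gives
\begin{equation}\label{eq:A}
\cA f\coloneqq\int J\cdot\nabla(f\chi)=\int(\Delta f+\nabla f\cdot\nabla\Phi_c)\chi\rho+O(\delta).
\end{equation}
In particular $\cA1=O(\delta)$, and $\cA x=O(\delta)$ by antisymmetry. Symmetrising and using \eqref{eq:attract}, we also find
\begin{equation}\label{eq:moments}
\begin{aligned}
\cA|x|^2&\le2d-c\beta M_2+\delta,\\
\cA|x|^2&=2dm-2\beta\kappa mM_2+O(\beta M_4+\delta),\\
\cA|x|^4&\le CM_2-c\beta M_4+\delta\qquad\text{if }M_2\le C/\beta .
\end{aligned}
\end{equation}
The last line uses $x\cdot\nabla\Phi_c\le-c\beta|x|^2+C|x|$ on $B_{r_1+1}$, which follows from \eqref{eq:split}.

We call a droplet \emph{relaxed} if $m=1-o(1)$, $M_2=(1+o(1))d/(\kappa\beta)$ and $M_4=O(\beta^{-2})$. Every unit ball has mass at most $m+\delta$, and $\rho(B_1)\ge m-M_4$. So a relaxed droplet satisfies
\begin{equation}\label{eq:ym}
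y=\beta D(1-m)+o(1).
\end{equation}
Let $\sigma$ be the first time $s\ge1$ at which $y(s)=\beta^{1/5}$, or $2S$ if this comes earlier.

\begin{prop}\label{prop:stable}
There is a $C^1$ curve $z(s)$ such that $\rho_s(\cdot+z(s))$ is a droplet on $[1,\sigma]$. It has $1-m\le\delta$ on $[1,2]$ and is relaxed on $[2,\sigma]$. The velocity $b=z'$ satisfies $|b|\le\delta\sqrt I$.
\end{prop}
\begin{proof}
We define $z(s)$ by the centring condition and work in the moving frame. For a droplet, $\int\nabla(x\chi)\rho=m\,\mathrm{Id}+O(\delta)$. So the implicit function theorem provides $z(1)$ and continues $z$ as long as $\rho$ is a droplet. Put
\[
\Phi_0=\beta mK,\qquad g=\rho e^{-\Phi_0},\qquad Q=\int g^2e^{\Phi_0},\qquad\cD=\int|\nabla g|^2e^{\Phi_0}.
\]
By the choice of $r_0$ and the bound on $\|\rho\|_\infty$,
\begin{equation}\label{eq:core}
\int_{B_{2r_0}}g^2e^{\Phi_0}\le e^{-3\beta D/4}.
\end{equation}
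Hence $Q(1)\le e^{-3\beta D/4}+C\beta^de^{-c_0\beta}<e^{-a\beta}$. Also $M_2(1)\le C/\beta$, by Theorem~\ref{thm:A}(i) and (ii). The bound $Q\le e^{-a\beta}$ implies the $L^2$ condition for a droplet, and then $m=1-o(1)$ before $\sigma$. It therefore suffices to show that $Q$ cannot reach $e^{-a\beta}$.

While $\rho$ is a droplet,
\[
\tfrac{\mathrm d}{\mathrm ds}\int f\chi\rho=\cA f-b\cdot\int\nabla(f\chi)\rho .
\]
Taking $f=x$, $1$ and $|x|^2$ in turn gives $|b|\le\delta$, $|m'|\le\delta$ and $M_2\le C/\beta$.

We need the Hardy inequality
\begin{equation}\label{eq:hardy}
\int\jb^{-d-2}g^2e^{\Phi_0}\le o(1)\cD+Ce^{-3\beta D/4}.
\end{equation}
By \eqref{eq:core} and a cut-off, we may assume that $g=0$ on $B_{r_0}$. Cauchy--Schwarz along rays then bounds the left-hand side by $\cD$ times
\[
\iint_{r_0<r'<r}\langle r\rangle^{-d-2}(r/r')^{d-1}e^{-\beta m(w(r)-w(r'))}\dd r'\dd r .
\]
This tends to $0$ by dominated convergence, which proves \eqref{eq:hardy}.

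Differentiating $Q$, we obtain
\[
Q'=-2\cD+2\int e^{\Phi_0}g\nabla g\cdot\nabla(\Phi_1+\Phi_v)+\int(b\cdot\nabla\Phi_0-\beta m'K)g^2e^{\Phi_0}.
\]
By \eqref{eq:split} and \eqref{eq:hardy}, the terms containing $\Phi_1$, $b$ and $m'$ total at most $\frac12\cD+Ce^{-3\beta D/4}$. For the term containing $\Phi_v$ we put the derivative on $v=(1-\chi)ge^{\Phi_0}$. As $\Phi_0\le a\beta/2$ on the support of $v$, \eqref{eq:hardy} gives
\[
\|\nabla\Phi_v\|_\infty\le\beta\|K\|_2\|\nabla v\|_2\le C\beta^2e^{a\beta/4}(\cD+e^{-3\beta D/4})^{1/2}.
\]
That term is thus at most $2\|\nabla\Phi_v\|_\infty\sqrt{Q\cD}\le\delta(\cD+e^{-3\beta D/4})$. Altogether,
\[
Q'\le-\cD+Ce^{-3\beta D/4}.
\]
Next use \eqref{eq:hardy} on $B_\beta$, and Nash's inequality outside $B_\beta$, where $\Phi_0\le1$:
\[
Q\le C\beta^{d+2}(\cD+e^{-3\beta D/4})+C\cD^{d/(d+2)}.
\]
Thus $Q'\ge0$ implies $Q\le Ce^{-\beta D/4}<e^{-a\beta}$, and $Q$ never reaches $e^{-a\beta}$.

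Since $|m'|\le\delta$, we have $1-m\le\delta$ on $[1,2]$. The last line of \eqref{eq:moments} gives $M_4=O(\beta^{-2})$ from time $3/2$. The second line then gives $M_2=d/(\kappa\beta)+O(\beta^{-2})$ from time $2$.

Finally, $\int(J+\nabla h)=0$, so the centring condition gives
\[
(m\,\mathrm{Id}+O(\delta))\,b=\int\big(\nabla(x\chi)-\mathrm{Id}\big)(J+\nabla h)-\int\nabla(x\chi)\nabla h .
\]
The first integrand is supported in $|x|\ge r_1$. We have $|J+\nabla h|\le\Phi|J|$ and $\int_{|x|\ge r_1}\Phi^2\rho\le\delta$. In the second integral, $|\nabla h|=e^{-\Phi}|J|\le\delta|J|$. Hence $|b|\le\delta\sqrt I$.
\end{proof}

\begin{lemma}[Local equilibrium]\label{lem:le}
Let $\rho$ be a relaxed droplet and $\omega$ a fixed bounded probability density with compact support. Then $\int\omega h=(1+o(1))ue^y+O(\delta I)$.
\end{lemma}
\begin{proof}
Let $B$ be a fixed centred ball containing the supports of $\omega$ and $\chi$. Put $f=\sqrt h$ and $Z=\int_Be^\Phi$, and let $\bar f$ be the mean of $f$ on $B$ with weight $e^\Phi$. We have $\Phi_1(0)=-\beta\int W\chi\rho=-d/2+o(1)$. Laplace's method, \eqref{eq:split} and \eqref{eq:ym} therefore give $Z^{-1}=(1+o(1))ue^y$.

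The weight $e^\Phi$ is comparable to the radially decreasing weight $\varpi=e^{\beta mK}$. For $x''$ on the segment $[x,x']$ we have $\varpi(x)\varpi(x')\le\varpi(0)\varpi(x'')$. Writing the variance as a double integral and integrating along segments, we get
\[
\int_B(f-\bar f)^2e^\Phi\le\frac{C\varpi(0)}{Z}\int_B|\nabla f|^2e^\Phi\le C\beta^{d/2}I .
\]
It follows that $Z\bar f^2=m+O(\delta+\beta^{d/2}I)$, whence $\bar f^2=(1+o(1))ue^y+O(\delta I)$. Since $e^{-\Phi}\le\delta$ on $B$, we also have $\int\omega(f-\bar f)^2\le\delta I$. Young's inequality now gives $\int\omega f^2=(1+O(\beta^{-1}))\bar f^2+O(\delta I)$.
\end{proof}

\subsection{The flux out of the droplet}
\begin{prop}\label{prop:flux}
Fix $\alpha>0$ and $M\ge1$, and let $2\le s\le\sigma$. If $y\le M$ on $[2,s]$, then
\begin{equation}\label{eq:upper}
y(s)\le(1+\alpha)\int_2^sk\Big(\frac{s-s'}S\Big)e^{y(s')}\frac{\mathrm ds'}S+o(1).
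\end{equation}
If $d\ge2$, then, without any condition on $y$,
\begin{equation}\label{eq:lower}
y(s)\ge(1-\alpha)\int_2^se^{(1-\alpha)y(s')}\frac{\mathrm ds'}S-o(1).
\end{equation}
If $d\ge2$, $1\le M'\le\beta^{1/5}$, $s'\ge2$ and $y\le M'$ on $[s',s]$, then
\begin{equation}\label{eq:emit}
y(s)-y(s')\le\beta e^{CM'}(s-s')/S+o(1).
\end{equation}
\end{prop}
\begin{proof}
We work in the moving frame. There $\int|x|^2\rho\le CS$, since most of the mass lies near $z$. Fix a large $r_2\ge r_1+1$, and a smooth $\zeta$ increasing from $0$ at $r_2$ to $1$ at $r_2+1$. For $|\Lambda|\le C\beta^{1/5}$ define the radial function
\[
\Psi(r)=|\mathbb S^{d-1}|^{-1}\int_0^r\zeta(r')\,r'^{\,1-d}e^{-\beta K(r')+\Lambda/r'}\dd r',
\]
and put $\Theta=\Phi_c-\beta K+\Lambda/|x|$. Let $G(s,p)$ be increasing and concave in $p\ge0$, with $G(s,0)=0$. Write $J=-e^{\Phi_c}\nabla h+O(\delta|J|)$, use $|b|\le\delta\sqrt I$, and integrate by parts. This yields
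\begin{equation}\label{eq:flux}
\begin{aligned}
\frac{\mathrm d}{\mathrm ds}\int G(s,\Psi)\rho={}&\int\big(G_s+G_{pp}|\nabla\Psi|^2e^{-\Phi_v}\big)\rho\\
&+\int G_p\,e^\Theta(\zeta'+\zeta\partial_r\Theta)\frac{h}{|\mathbb S^{d-1}||x|^{d-1}}+\mathcal E,
\end{aligned}
\end{equation}
where $|\mathcal E|\le\delta\,G_p(s,0)\big(I\int|\nabla\Psi|^2\rho\big)^{1/2}$.

For $d=1$, we have $\int|\nabla\Psi|^2\rho\le e^{o(\beta)}$. For $d\ge2$, a dyadic decomposition and \eqref{eq:hloc} give
\[
\int|\nabla\Psi|^2\rho\le e^{o(\beta)}\int_{|x|\ge1}|x|^{-2}h\le e^{o(\beta)}(I+e^{-20\beta D}).
\]
Below we use $G_p(s,0)=1$ when $d\ge2$, and $\int G_p(s,0)^2\dd s\le C\beta$ when $d=1$. In all cases \eqref{eq:budget} gives $\int|\mathcal E|\dd s\le\delta$. Moreover, the initial value $\int G(2,\Psi)\rho_2$ is at most $\delta$, by Cauchy--Schwarz and $1-m(2)\le\delta$.

Now $\partial_r\Theta=\beta(1-m)w'+\partial_r\Phi_1-\Lambda/r^2$. Let $C_1$ be a large constant, independent of $r_2$. If $\Lambda=-C_1$, then $\partial_r\Theta\ge0$. If $\Lambda=C_1M'$ and $y\le M'$, then $\partial_r\Theta\le0$. On the support of $\zeta'$ we have $|\Theta|\le C(1+y+|\Lambda|)/r_2$. By Lemma~\ref{lem:le}, and up to an error $\delta I$, the second integral in \eqref{eq:flux} is therefore
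\begin{equation}\label{eq:signs}
\begin{aligned}
&\text{at least }(1-o(1))e^{-C(1+y)/r_2}ue^y&&\text{if }\Lambda=-C_1\text{ and }G=p,\\
&\text{at most }(1+o(1))e^{CM'/r_2}G_p(s,0)ue^y&&\text{if }\Lambda=C_1M'\text{ and }y\le M'.
\end{aligned}
\end{equation}
Here $C$ does not depend on $r_2$. We choose $r_2$ large in terms of $\alpha$ and $M$.

\emph{Dimension $d\ge3$.} Take $G=p$. We have $\Psi(\infty)=(1+o(1))e^{O(|\Lambda|/r_2)}/\Capa_\beta$ and $\Psi(\infty)-\Psi\le e^{o(\beta)}\jb^{2-d}$. Since $\|v\|_2\le\delta$, it follows that $\int\Psi\rho=\Psi(\infty)(1-m)+O(\delta)$. As $S^{-1}=\beta Du\Capa_\beta$, all three claims follow from \eqref{eq:ym}, \eqref{eq:flux} and \eqref{eq:signs}.

\emph{Dimension $d=2$.} Here $S^{-1}=4\pi u$. For $\Lambda>0$ and $r\ge\beta$, we have $\Psi(r)\ge\frac1{2\pi}\log(r/\beta)-C$. With $G=1-e^{-p}$ this gives $\int G(\Psi)\rho=1-m+O(\delta)$, and \eqref{eq:emit} follows.

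Now take $G=p$. For $\Lambda<0$ we have $2\pi\Psi\le\log(\beta^2\sqrt S)+|x|^2/(\beta^4S)$, and $\Psi=0$ on the support of $\chi$. So $4\pi\int\Psi\rho\le(1+o(1))y+o(1)$, which gives \eqref{eq:lower}.

For the converse, note that $\Phi\le1$ outside $B_\beta$ and $v(B_\beta)\le\delta$. Thus \eqref{eq:hloc} gives, for every $d\ge2$,
\begin{equation}\label{eq:near}
v(B_\ell)\le\delta+C\ell^2\beta I,\qquad1\le\ell\le\sqrt S .
\end{equation}
When $I\le\beta^4/S$, take $\ell=\sqrt S/\beta^4$. Then $v(B_\ell)=O(\beta^{-3})$, and so $y\le(4\pi+o(1))\int\Psi\rho+o(1)$ for $\Lambda=C_1M$. This proves \eqref{eq:upper} at such times. By \eqref{eq:budget}, every $s$ lies within $CS/\beta^3$ after such a time or after time $2$. So \eqref{eq:emit} extends \eqref{eq:upper} to all $s$.

\emph{Dimension $d=1$.} Fix a final time $s_1$. Take $\Lambda=C_1M$ and $G=\erf(p/\sqrt\varsigma)$, where $\varsigma=s_1-s+\beta^6$. Then
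\[
G_s=-\tfrac14G_{pp},\qquad G_p(s,0)=\frac2{\sqrt{\pi\varsigma}},\qquad|G_{pp}|\le C\min(p\varsigma^{-3/2},\varsigma^{-1}).
\]
We have $\Psi\le Cr$ and $|\Psi'^2-\frac14|\le C\beta/r$. So the first integral in \eqref{eq:flux} is at most $C\beta\varsigma^{-3/2}+\delta\varsigma^{-1}$, and its time integral is $O(\beta^{-2})$. At time $s_1$, we have $G(s_1,\Psi)\ge1-\delta$ outside $B_{\beta^4}$, while $v(B_{\beta^4})\le\delta$. Hence $\int G\rho\ge1-m-\delta$. Since $2\beta Du\sqrt S=\sqrt{\tau_*}$, we obtain \eqref{eq:upper}.
\end{proof}

\subsection{Evaporation up to the collapse}\label{sub:first}
Fix $\tau<1$ and take $M=\bar y(\tau)+1$. Subtract the equation for $\bar y$ from \eqref{eq:upper}, and apply Gr\"onwall's inequality, in its singular form \cite[Lemma 7.1.1]{Hen81} if $d=1$. As long as $y\le M$ and $s\le\tau S$, we obtain $y(s)\le\bar y(s/S)+C\alpha+o(1)$, with $C$ independent of $\alpha$. By continuity, $\sigma>\tau S$ and
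\begin{equation}\label{eq:half}
y(s)\le\bar y(s/S)+o(1)\qquad\text{on }[2,\tau S].
\end{equation}
For $d\ge2$, compare \eqref{eq:lower} with the corresponding differential equation and let $\alpha\to0$. This gives the reverse of \eqref{eq:half}, and also $\sigma\le(1+o(1))S$. For $d=1$ the reverse inequality is proved in Section~\ref{sub:line}.

To identify the profile on $[3,\tau S]$, let $\hat\rho(s,\xi)=\int e^{i\sqrt\beta\xi\cdot x}\chi\rho$ in the moving frame. On the support of $\chi$ we have $\nabla\Phi_c=-\beta\kappa x+O(1+\beta|x|^3)$. For bounded $\xi$, the computation \eqref{eq:A} gives
\[
\partial_s\hat\rho=-\beta\big(|\xi|^2\hat\rho+\kappa\xi\cdot\nabla_\xi\hat\rho\big)+O(\sqrt\beta|\xi|+\delta).
\]
Integrating along characteristics over $[s-1,s]$ yields $\hat\rho=e^{-|\xi|^2/2\kappa}+o(1)$, as required.

\subsection{The collapse is irreversible}
After time $\sigma$ we no longer track the droplet, and use observables on a scale close to $\sqrt S$ instead. Put $\lambda=\beta^{1/4}$ and $\ell=\sqrt Se^{-\lambda/4}$. Call $s\in[1,2S]$ \emph{regular} if $I(s)\le e^\lambda/S$. By \eqref{eq:budget}, the other times have measure at most $C\beta Se^{-\lambda}$.

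If $s$ is regular and $\rho_s$ is not dissolved, then \eqref{eq:crude} gives $\|\Phi\|_\infty\ge\beta D-2\lambda$. At a maximum point $z_0$ of $\Phi$ we deduce
\begin{equation}\label{eq:reg}
\beta\int W(x-z_0)\rho\le2\lambda,\qquad\Phi(x)\le\beta K(|x-z_0|-1)+C\lambda\quad\text{for }|x-z_0|\ge1 .
\end{equation}

\begin{lemma}\label{lem:pair}
Let $\varphi(s,\cdot)$ be smooth and even, with $|\nabla\varphi|\le C/\ell$ and $|D^2\varphi|\le Ce^{-\beta D/3}/\ell$. Put $P(s)=\frac12\iint\varphi(s,x-x')\rho(x)\rho(x')$. If $1\le s_0<s_1\le2S$ and $\rho_{s_1}$ is not dissolved, then
\[
P(s_1)-P(s_0)\ge\int_{s_0}^{s_1}\!\!\iint\Big(\tfrac12\partial_s\varphi\,\rho(x)+\mathbf 1_{\rm reg}(s)\Delta\varphi\,h(x)\Big)\rho(x')-C\beta e^{-\lambda/4}.
\]
\end{lemma}
\begin{proof}
We have $P'=\frac12\iint\partial_s\varphi\,\rho\rho+\int J\cdot\Xi$, where $\Xi=\nabla\varphi*\rho$. The last term is at most $C\sqrt I/\ell$ in absolute value. By Cauchy--Schwarz and \eqref{eq:budget}, its integral over the times that are not regular is $O(\beta e^{-\lambda/4})$.

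At a regular time, let $L=e^{\beta D/10}$. By \eqref{eq:hloc} and \eqref{eq:reg}, unit balls outside $B_{L/2}(z_0)$ have mass at most $e^{-\beta D+o(\beta)}$. Hence $\Phi\le e^{-\beta D/2}$ outside $B_L(z_0)$. Since $\int(J+\nabla h)=0$ and $|J+\nabla h|\le\min(1,\Phi)|J|$,
\[
\Big|\int J\cdot\Xi-\int h\nabla\cdot\Xi\Big|=\Big|\int(J+\nabla h)\cdot(\Xi-\Xi(z_0))\Big|\le\frac{C\sqrt I}{\ell}\big(e^{-\beta D/2}+Le^{-\beta D/3}\big).
\]
By \eqref{eq:budget}, the time integral of the right-hand side is at most $\delta$.
\end{proof}

We now suppose that $\rho$ is not dissolved at time $s_*=(1+\eps/2)S$, and derive a contradiction. By Lemma~\ref{lem:dissolve}, this proves Theorem~\ref{thm:B}(ii).

\subsubsection{Dimension $d\ge2$}
Let $M=\beta^{1/5}$. By Section~\ref{sub:first}, $\sigma\le(1+o(1))S$ and $y(\sigma)=M$. By \eqref{eq:emit}, $y\ge M/2$ on an interval of length $Se^{-CM}$ ending at $\sigma$. This interval contains a time $s_0$ with $I\le e^{CM}/S$, for a larger $C$. Since $M=o(\lambda)$, \eqref{eq:near} shows that at time $s_0$ a mass at least $cM/\beta$ lies farther than $\ell e^{\lambda/8}$ from the droplet.

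Take $\varphi=\varphi_1(|x|/\ell)$, where $\varphi_1(0)=0$, $\varphi_1'=\zeta_1(r)r^{1-d}$, and $\zeta_1$ increases from $0$ at $1$ to $1$ at $2$. Then $\Delta\varphi\ge0$. Let $A=\lambda$ if $d=2$, and $A=1$ if $d\ge3$. We have $P(s_0)\ge cAM/\beta$. By Lemma~\ref{lem:pair}, this bound persists on $[s_0,s_*]$ with a smaller $c$.

On the other hand, $\varphi\le CA\mathbf 1_{|x|>\ell}+|x|^2/(\beta^4S)$. Hence $\rho\otimes\rho(|x-x'|>\ell)\ge cM/\beta$. Every ball of radius $\ell/2$ therefore misses a mass $cM/\beta$, and so $\|\Phi\|_\infty\le\beta D-cM$. By \eqref{eq:crude}, $I\ge\beta^{-C}e^{cM}/S$ on $[s_0,s_*]$. This interval has length at least $\eps S/4$, which contradicts \eqref{eq:budget}.

\subsubsection{Dimension $d=1$}\label{sub:line}
Let $\ell_0=e^{\beta D/3}$, and consider a regular time at which $\rho$ is not dissolved. Then $h\le\sqrt I\le e^{-\beta D+o(\beta)}$. By \eqref{eq:reg}, $\rho\le e^{-\beta D/2}$ outside $B_{r_1-1}(z_0)$. Also, $\rho$ has mass $O(\lambda/\beta)$ outside $B_1(z_0)$, so $\int h\le C\lambda/\beta$.

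By \eqref{eq:reg} again, the centring condition has a solution $z=z_0+o(1)$, and $\rho(\cdot+z)$ is a droplet. Since $|\cA f|\le C\sqrt I\le\delta$, \eqref{eq:moments} shows that it is relaxed. Combining Lemma~\ref{lem:le} with $|\sqrt{h(x)}-\sqrt{h(x')}|^2\le|x-x'|I$, we obtain
\begin{equation}\label{eq:flat}
h=(1+o(1))ue^y\qquad\text{on }B_{2\ell_0}(z).
\end{equation}

Let $s_1\le2S$ be any time at which $\rho$ is not dissolved, and put $\varsigma=s_1-s+\ell^2$. Let $\vartheta$ be a standard even mollifier supported in $[-\ell_0,\ell_0]$, and take $\varphi=\vartheta*\erf(|\cdot|/\sqrt{4\varsigma})$. This satisfies the hypotheses of Lemma~\ref{lem:pair}, and
\[
0\le\partial_s\varphi\le C/\varsigma,\qquad\partial_s\varphi+\varphi''=2\vartheta/\sqrt{\pi\varsigma}.
\]
At times that are not regular, the integrand in Lemma~\ref{lem:pair} is nonnegative. At regular times its spatial integral equals
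\[
\frac2{\sqrt{\pi\varsigma}}\iint\vartheta\,h\rho+\frac12\iint\partial_s\varphi\,(\rho-h)(\rho-h)-\frac12\iint\partial_s\varphi\,hh ,
\]
where the kernels are evaluated at $x-x'$. The first term is bounded below using \eqref{eq:flat}. The second is nonnegative, since $\rho\ge h$. The time integral of the third is $O((\lambda/\beta)^2\log(S/\ell^2))=O(\beta^{-5/4})$.

Finally, $P(1)\ge0$. Since $\varphi\le1$ everywhere and $\varphi\le\delta$ on $[-2,2]$, we also have $P(s_1)\le y(s_1)/(\beta D)+\delta$. Lemma~\ref{lem:pair} therefore yields
\begin{equation}\label{eq:volterra}
y(s_1)\ge(1-o(1))\int_1^{s_1}\mathbf 1_{\rm reg}(s)\,k\Big(\frac{s_1-s+\ell^2}S\Big)e^{y(s)}\frac{\mathrm ds}S-o(1).
\end{equation}

Let $\bar y_0=0$ and $\bar y_{n+1}=k*e^{\bar y_n}$ be the Picard iterates. They are continuous and nondecreasing on $[0,2]$. They increase to $\bar y$ locally uniformly on $[0,1)$, and hence to infinity uniformly on $[1,2]$. The times that are not regular have weight $O(\beta e^{-3\lambda/4})$ under the kernel in \eqref{eq:volterra}. By induction on $n$, we get $y(s)\ge\bar y_n(s/S)-o(1)$, uniformly on $[1,2S]$ as long as $\rho$ is not dissolved. By \eqref{eq:half}, $\rho$ is not dissolved before $\tau S$. This gives the reverse of \eqref{eq:half} and completes the proof of Theorem~\ref{thm:B}(i).

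If $\rho_{s_*}$ is not dissolved, it also follows that $y\to\infty$ uniformly on $[S,s_*]$. Put $U(s)=S^{-1}\int_S^s\mathbf 1_{\rm reg}e^y$, which is finite. Then $U((1+\eps/4)S)\to\infty$. Since $k$ is bounded below on $(0,3]$, \eqref{eq:volterra} gives $y\ge cU-1$. Therefore
\[
\tfrac{\mathrm d}{\mathrm ds}e^{-cU}\le-c\,e^{-1}S^{-1}\mathbf 1_{\rm reg}.
\]
Integrating over $[(1+\eps/4)S,s_*]$ makes $e^{-cU(s_*)}$ negative for large $\beta$. This contradiction completes the proof of Theorem~\ref{thm:B}. \qed

\begin{thebibliography}{GGHPS25}
\bibitem[AEG25]{AEG25} Z.~P. Adams, M.~Engel and R.~S. Gvalani. Separation of time scales in weakly interacting diffusions. arXiv:2502.12881.
\bibitem[Ban26]{Ban26} S.~Banerjee. Metastability and sharp propagation-of-chaos thresholds for mean-field interacting diffusions on the circle. arXiv:2610.08755.
\bibitem[BH15]{BH15} A.~Bovier and F.~den Hollander. \emph{Metastability: A Potential-Theoretic Approach}. Springer, 2015.
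\bibitem[CC26]{CC26} S.~Chan-ashing and Q.~Cormier. Metastable confinement of particle systems near linearly stable McKean--Vlasov equilibria. arXiv:2610.13655.
\bibitem[CCY19]{CCY19} J.~A. Carrillo, K.~Craig and Y.~Yao. Aggregation-diffusion equations: dynamics, asymptotics, and singular limits. In \emph{Active Particles, Volume 2}, 65--108. Birkh\"auser, 2019.
\bibitem[CDP19]{CDP19} J.~A. Carrillo, M.~G. Delgadino and F.~S. Patacchini. Existence of ground states for aggregation-diffusion equations. \emph{Anal. Appl.} 17, 2019.
\bibitem[CGYZ23]{CGYZ23} J.~A. Carrillo, D.~G\'omez-Castro, Y.~Yao and C.~Zeng. Asymptotic simplification of aggregation-diffusion equations towards the heat kernel. \emph{Arch. Ration. Mech. Anal.} 247, 2023.
\bibitem[CMV03]{CMV03} J.~A. Carrillo, R.~J. McCann and C.~Villani. Kinetic equilibration rates for granular media and related equations: entropy dissipation and mass transportation estimates. \emph{Rev. Mat. Iberoamericana} 19, 2003.
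\bibitem[EK16]{EK16} J.~H.~M. Evers and T.~Kolokolnikov. Metastable states for an aggregation model with noise. \emph{SIAM J. Appl. Dyn. Syst.} 15, 2016.
\bibitem[GGHPS25]{GGHPS25} N.~J. Gerber, R.~S. Gvalani, M.~Hairer, G.~A. Pavliotis and A.~Schlichting. Formation of clusters and coarsening in weakly interacting diffusions. arXiv:2510.17629.
\bibitem[Hen81]{Hen81} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Math. 840. Springer, 1981.
\bibitem[Mal03]{Mal03} F.~Malrieu. Convergence to equilibrium for granular media equations and their Euler schemes. \emph{Ann. Appl. Probab.} 13, 2003.
\bibitem[Mon25]{Mon25} P.~Monmarch\'e. Long-time propagation of chaos and exit times for metastable mean-field particle systems. arXiv:2503.00157.
\bibitem[Nas58]{Nash58} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80, 1958.
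\bibitem[OR07]{OR07} F.~Otto and M.~G. Reznikoff. Slow motion of gradient flows. \emph{J. Differential Equations} 237, 2007.
\bibitem[RLO93]{RLO93} C.~A. Roberts, D.~G. Lasseigne and W.~E. Olmstead. Volterra equations which model explosion in a diffusive medium. \emph{J. Integral Equations Appl.} 5, 1993.
\bibitem[Szn91]{Szn91} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464. Springer, 1991.
\end{thebibliography}
\end{document}
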